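\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\nc}{\newcommand}
\nc{\NN}{\mathbb{N}}
\nc{\QQ}{\mathbb{Q}}
\nc{\calv}{\mathcal{V}}
\nc{\calu}{\mathcal{U}}
\nc{\calf}{\mathcal{F}}
\nc{\frakA}{\mathfrak{A}}
\nc{\frakB}{\mathfrak{B}}
\nc{\frakE}{\mathfrak{E}}
\nc{\frakS}{\mathfrak{S}}
\nc{\Fil}{\mathrm{Fil}}
\nc{\id}{\mathrm{id}}
\nc{\rev}{\mathrm{rev}}
\nc{\ep}{\varepsilon}
\font\cyr=wncyr10
\nc{\sha}{{\mbox{\cyr X}}}
\nc{\proof}{\noindent{\bf Proof: }}
\nc{\proofend}{$\blacksquare$ \vspace{0.3cm}}
\nc{\remarks}{\noindent{\bf Remarks: }}

\title{On Free Baxter Algebras: The Internal Construction\\
in Every Weight and Without Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

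\begin{document}
\maketitle

\section{Introduction}

Rota~\cite{Ro} realized the free commutative Baxter algebra of weight
one as an algebra of sequences, in which multiplication is
componentwise and the Baxter operator takes partial sums. Guo and
Keigher~\cite[Theorem 4.6]{GK2} extended this internal construction to
the free Baxter algebra on a commutative algebra $A$ over a
commutative ring $C$. Their theorem requires that the weight $\lambda$
not be a zero divisor in the infinite tensor power of $A$. In
particular it excludes weight zero, the weight of integration.

Our first aim is to remove the condition on the weight. We show that
the condition is necessary for the map of Guo and Keigher to be
injective, so the construction has to be changed. In place of the
constant step $\lambda$ in the partial sums we use independent steps
$\ep_1,\ep_2,\ldots$ with $\ep_i^2=\lambda\ep_i$. The resulting
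standard algebra is free for every $C$, $A$ and $\lambda$
(Theorem~\ref{thm:com}), and the earlier construction is its
specialization at $\ep_i=\lambda$.

Our second and main aim is to remove commutativity, and associativity
as well. We define a standard Baxter algebra on an algebra $A$ in any
variety that is stable under extension of scalars. We prove that it is
free, in every weight and over every base ring, whenever the free
product with $A$ preserves linearly split embeddings
(Theorem~\ref{thm:main}). This holds for all associative algebras, with
or without an identity, and for all Lie algebras over a field or a
$\QQ$-algebra. The isomorphism also matches the Baxter filtration with
the filtration of sequences by their initial zeros, and so passes to
completions. Over a field of characteristic zero, this filtered
isomorphism holds throughout a variety if and only if free products in
the variety preserve embeddings (Theorem~\ref{thm:conv}).

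The closest earlier result without commutativity is due to
Ebrahimi-Fard, Gracia-Bond\'{\i}a and Patras~\cite[Theorem 2.1]{EGP};
see also~\cite{EMP}. They proved Rota's theorem for the free
associative Baxter algebra on one generator, in weight one over a field
of characteristic zero. It is a special case of
Theorem~\ref{thm:unit} below. Realizations in the commutative case by
generalized quasi-symmetric functions can be found in~\cite{GTY,GGP}.
Bases of free Baxter algebras are known in the associative
case~\cite{EG} and in the Lie case~\cite{GuKo}, but we will not use
them. We work instead with a tower of free products. Gubarev and
Kolesnikov~\cite[\S 2]{GuKo} used similar towers to adjoin a linear
operator freely to an algebra.

Section~\ref{sec:back} fixes the terminology on varieties and Baxter
algebras. Section~\ref{sec:adm} studies the condition on free products
and shows that it is equivalent to a property of
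Poincar\'e--Birkhoff--Witt type. Section~\ref{sec:std} constructs the
standard algebras, first in the commutative case and then in general,
and ends with the converse theorem and with completions.

\section{Baxter algebras in a variety}
\label{sec:back}

Let $\NN=\{0,1,2,\ldots\}$. Throughout, $C$ is a commutative ring with
identity and $\lambda\in C$. Linear maps and tensor products are over
$C$. A linear map is called {\bf split} if it has a linear left
inverse. Over a field this just means that it is injective.

\subsection{Varieties and free products}

An algebra is a $C$-module with a bilinear product. We fix a class
$\calv$ of algebras defined by polynomial identities, and assume that
$R\otimes D\in\calv$ whenever $R\in\calv$ and $D$ is a commutative
associative $C$-algebra with identity. We call such a class a
{\bf variety}. The assumption holds for classes defined by multilinear
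identities and for Lie algebras, and it is automatic over an infinite
field.

Let $\calv^1$ be the category of those algebras in $\calv$ that have an
identity element (possibly zero), with the homomorphisms that preserve
it. We let $\calu$ stand for either $\calv$ or $\calv^1$, and treat the
two cases together.

For $A\in\calu$ and $B\in\calv$, the {\bf free product} $A*B$ is the
object of $\calu$ that is universal for a morphism from $A$ in $\calu$
together with a morphism from $B$ in $\calv$. If $\calu=\calv$, it is
the coproduct. If $\calu=\calv^1$, it is the quotient of the coproduct
in which $1_A$ becomes the identity. When $A$ is fixed we write
$T(B)=A*B$, and regard $T$ as a functor on $\calv$.

A {\bf monomial of length $k\geq 0$} is a bracketed product
$w(b_1,\ldots,b_k)$ whose factors are $b_1,\ldots,b_k\in B$, each used
once, and any number of elements of $A$. We call $b_1,\ldots,b_k$ its
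{\bf letters}. The monomials span $T(B)$, and $T_{<k}(B)$ denotes the
span of those of length less than $k$.

A grading of the algebra $B$ by a commutative monoid $\Gamma$ extends
to a grading of $T(B)$ with $A$ in degree zero. Indeed, the universal
property gives a homomorphism $T(B)\to T(B)\otimes C[\Gamma]$ that
sends a monomial $x$ with homogeneous letters of total degree $g$ to
$x\otimes g$.

Let $B^\circ$ be the module $B$ with the zero product. It is a
subalgebra of $B\otimes C[t]/(t^2)$, so it lies in $\calv$. Every
linear map $g:B\to B'$ is a homomorphism
$g^\circ:B^\circ\to B'^\circ$, and every module grading of $B^\circ$ is
an algebra grading. In particular, $T(B^\circ)$ is graded by length. We
write $w^\circ(b_1,\ldots,b_k)$ for a monomial evaluated in
$T(B^\circ)$.

\subsection{Free Baxter algebras}

A {\bf Baxter algebra of weight $\lambda$} in $\calu$ is an algebra
$R\in\calu$ with a linear operator $P$ such that
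\[ P(x)P(y)=P(x\star y),\quad\mbox{where}\quad
   x\star y=xP(y)+P(x)y+\lambda xy. \]
These algebras go back to~\cite{Ba} and are also known as Rota--Baxter
algebras. We write $R_\star$ for the module $R$ with the product
$\star$. For $B\in\calv$, put
\[ B[\ep]=B\otimes C[\ep]/(\ep^2-\lambda\ep)=B\oplus\ep B. \]
The next lemma is a form of the well-known description of Baxter
operators by their graphs; compare~\cite{At}.

\begin{lemma}
\label{lem:graph}
For a Baxter algebra $(R,P)$ in $\calu$, the map
$x\mapsto P(x)+\ep x$ is an injective homomorphism
$R_\star\to R[\ep]$. Hence $R_\star\in\calv$.
\end{lemma}

\proof
We have $(P(x)+\ep x)(P(y)+\ep y)=P(x)P(y)+\ep(x\star y)$.
\proofend

A Baxter ideal is a two-sided ideal stable under $P$. As
in~\cite{GK2}, the {\bf Baxter filtration} starts with $\Fil^0R=R$, and
$\Fil^{n+1}R$ is the Baxter ideal generated by $P(\Fil^nR)$.
Homomorphisms of Baxter algebras respect this filtration. The
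{\bf completion} of $R$ is $\widehat R=\varprojlim R/\Fil^nR$.

Since Baxter algebras in $\calu$ form an equational class, there is a
{\bf free Baxter algebra} $\calf(A)$ on each $A\in\calu$: any morphism
in $\calu$ from $A$ to a Baxter algebra extends uniquely to a Baxter
homomorphism on $\calf(A)$. The module $\calf(A)$ is spanned by the
expressions built from elements of $A$ by products and applications of
$P$. Let $W_n$ be the span of the expressions in which $P$ occurs fewer
than $n$ times. Then
\begin{equation}
\label{eq:W}
0=W_0\subseteq W_1\subseteq\cdots,\qquad
\bigcup_nW_n=\calf(A),\qquad W_i\star W_j\subseteq W_{i+j}.
\end{equation}

\section{Admissible algebras}
\label{sec:adm}

This section concerns free products alone. No Baxter operator appears
in it.

\subsection{Definition and examples}

\begin{defn}
An algebra $A\in\calu$ is {\bf admissible} if $T(f):A*B\to A*B'$ is
split for every split homomorphism $f:B\to B'$ in $\calv$.
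\end{defn}

\begin{prop}
\label{prop:ex}
Every $A\in\calu$ is admissible when $\calu$ is one of the following:
\begin{enumerate}
\item commutative associative $C$-algebras, with or without an identity;
\item associative $C$-algebras, with or without an identity;
\item the variety of all $C$-algebras;
\item Lie algebras over $C$, where $C$ is a field or contains $\QQ$;
\item a variety over a field that has the amalgamation property.
\end{enumerate}
\end{prop}

\proof
In the first three cases we write $T(B)$, naturally in $B$, as a direct
sum of modules $N\otimes B^{\otimes k}$ with $N$ independent of $B$.
This suffices, since tensor powers of a split map are split.

1. Here $T(B)$ is $A\oplus(A\otimes B)$ with an identity, and
$A\oplus B\oplus(A\otimes B)$ without one.

2. Without an identity, $T(B)$ is the direct sum of the alternating
tensor products of $A$ and $B$. With an identity, let
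$S_n=A^{\otimes(n+2)}$, $n\geq0$, be the bar construction. This is the
simplicial module whose faces multiply two adjacent factors and whose
degeneracies insert $1_A$ between two adjacent factors. Identify the
word $a_0b_0a_1\cdots b_na_{n+1}$ with
\[ (a_0\otimes\cdots\otimes a_{n+1})\otimes
   (b_0\otimes\cdots\otimes b_n)\in S_n\otimes B^{\otimes(n+1)}. \]
The algebra $T(B)$ is the quotient of the tensor algebra over $A$ of
the bimodule $A\otimes B\otimes A$ by the relations $b\,1_A\,b'=bb'$.
Thus
\[ T(B)=A\oplus\Bigl(\bigoplus_{n\geq0}
   S_n\otimes B^{\otimes(n+1)}\Bigr)\Big/J, \]
where $J$ is spanned by the elements
$\eta^*x\otimes y-x\otimes\eta_*y$. Here
$\eta:\{0,\ldots,n\}\to\{0,\ldots,p\}$ is a monotone surjection,
$x\in S_p$, $y\in B^{\otimes(n+1)}$, and $\eta_*$ multiplies the
factors in each fiber of $\eta$.

By the Dold--Kan theorem~\cite[\S 8.4]{We}, the normalized submodules
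$N_p\subseteq S_p$ have the property that each element of $S_n$ is
uniquely a sum $\sum_\eta\eta^*x_\eta$ over all such surjections, with
$x_\eta\in N_p$. So $\eta^*x\otimes y\mapsto x\otimes\eta_*y$, for
$x\in N_p$, defines a projection onto
$\bigoplus_pN_p\otimes B^{\otimes(p+1)}$. It is congruent to the
identity modulo $J$. It kills $J$, because
$\zeta^*\eta^*=(\eta\zeta)^*$ and $\eta_*\zeta_*=(\eta\zeta)_*$.
Therefore
\begin{equation}
\label{eq:DK}
T(B)\cong A\oplus\bigoplus_{p\geq0}N_p\otimes B^{\otimes(p+1)},
\end{equation}
naturally in $B$.

3. Here $T(B)$ is a direct sum of tensor products of copies of $A$ and
$B$, one for each bracketed word in these two symbols that contains
neither $(AA)$ nor $(BB)$.

4. Let $U_+(B)$ be the augmentation ideal of the enveloping algebra of
$B$. The map $B\to U_+(B)$ is split, and $U_+$ preserves split
homomorphisms. Over a field this follows from the
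Poincar\'e--Birkhoff--Witt theorem. Over a $\QQ$-algebra it holds
because symmetrization is a natural module isomorphism from the
symmetric algebra to the enveloping algebra~\cite{Co}. As $U_+$ is a
left adjoint, $U_+(A*B)$ is the associative free product
$U_+(A)*U_+(B)$. By case 2, the composite
$A*B\to U_+(A*B)\to U_+(A*B')$ is split. It factors through $T(f)$, so
$T(f)$ is split.

5. Amalgamating the embeddings $B\to A*B$ and $f:B\to B'$ gives an
algebra $G$ and embeddings $u:A*B\to G$, $v:B'\to G$ that agree on $B$.
Then $u$ is the composite of $T(f)$ with the map $A*B'\to G$ defined by
$u|_A$ and $v$. So $T(f)$ is injective.
\proofend

\subsection{A description by leading terms}

Fix $A\in\calu$.

\begin{defn}
A {\bf symbol map} for $B\in\calv$ is a linear map
$\sigma:T(B)\to T(B^\circ)$ such that, for every monomial,
\begin{equation}
\label{eq:sym}
\sigma(w(b_1,\ldots,b_k))\in w^\circ(b_1,\ldots,b_k)+T_{<k}(B^\circ).
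\end{equation}
\end{defn}

The comparison of a universal construction on $B$ with the same
construction on $B^\circ$ is the idea behind the PBW-pairs of Mikhalev
and Shestakov~\cite{MS}. Dotsenko and Tamaroff~\cite{DT} gave a
functorial version, which can be tested on free algebras. Our symbol
maps are not required to be natural in $B$.

Let $\Gamma$ be the ordered monoid $\NN\cup\{-\infty\}$. A {\bf height
decomposition} of $B$ is a module decomposition
\[ B=\bigoplus_{i\in\Gamma}M_i\quad\mbox{with}\quad
   M_iM_j\subseteq\bigoplus_{l\leq i+j}M_l. \]
A monomial with letters in $M_{i_1},\ldots,M_{i_k}$ is said to have
height $i_1+\cdots+i_k$. For $m\in\Gamma$, let $H_m\subseteq T(B)$ be
the span of the monomials of height at most $m$, and let $H_{k,m}$ be
the span of those that also have length at most $k$, with
$H_{-1,m}=0$. Define $H^\circ_m$ and $H^\circ_{k,m}$ in $T(B^\circ)$ in
the same way. Since $T(B^\circ)$ is graded by length and height
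together, there is a projection $q_m:T(B^\circ)\to H^\circ_m$ that
preserves length and kills the monomials of height greater than $m$.

\begin{lemma}
\label{lem:lead}
Let $\tau:H_m\to H_m^\circ$ be a linear map that
satisfies~{\rm(\ref{eq:sym})} on all monomials of height at most $m$.
Then $\tau$ maps $H_{k,m}$ bijectively onto $H^\circ_{k,m}$ for every
$k$. In particular, $\tau$ is bijective.
\end{lemma}

\proof
The module
\[ G=\bigoplus_{(k,l)\in\NN\times\Gamma}G_{k,l},\qquad
   G_{k,l}=H_{k,l}/H_{k-1,l}, \]
is a quotient of a subalgebra of $T(B)\otimes C[\NN\times\Gamma]$, and
so is an algebra in $\calu$. Map $A$ to $G_{0,0}$ and $M_i$ to
$G_{1,i}$. The images of $M_i$ and $M_j$ have product zero in
$G_{2,i+j}$, because $M_iM_j$ lands in $H_{1,i+j}$. We thus obtain a
homomorphism $T(B^\circ)\to G$. It sends a monomial $w^\circ$ of length
$k$ and height $l$ to the class of $w$ in $G_{k,l}$. Composing with the
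natural maps $G_{k,l}\to G_{k,m}$ for $l\leq m$, and using the grading
of $T(B^\circ)$ by length, we get a linear map
\[ H^\circ_{k,m}/H^\circ_{k-1,m}\to H_{k,m}/H_{k-1,m},\qquad
   [w^\circ]\mapsto[w]. \]
By~(\ref{eq:sym}), $\tau$ carries each $H_{k,m}$ into $H^\circ_{k,m}$
and induces the map $[w]\mapsto[w^\circ]$ on these quotients. The two
maps are mutually inverse, and the lemma follows by induction on $k$.
\proofend

The last condition of the following proposition is the one needed for
the main theorem. It applies to homomorphisms that are injective only
in low heights.

\begin{prop}
\label{prop:adm}
The following conditions on $A\in\calu$ are equivalent.
\begin{enumerate}
\item $A$ is admissible.
\item Every graded algebra $L=\bigoplus_{d\geq1}L_d$ in $\calv$ has a
symbol map.
\item Every algebra in $\calv$ has a symbol map.
\item Let $B=\bigoplus_{i\in\NN}M_i$ be a height decomposition, let
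$m\in\NN$, and let $f:B\to B'$ be a homomorphism in $\calv$ whose
restriction to $\bigoplus_{i\leq m}M_i$ is split. Then the restriction
of $T(f)$ to $H_m$ is split.
\end{enumerate}
\end{prop}

\proof
$1\Rightarrow2$. The algebra $T(L)$ is graded, and we define $\sigma$
separately on its component of each degree $N$. Put
\[ Q=\prod_{d=1}^NL/L_{>d},\qquad L_{>d}=\bigoplus_{e>d}L_e, \]
and let $\Delta:L\to Q$ be the diagonal homomorphism. Give the copy of
$L_e$ in the $d$-th factor the degree $e/d$. This is an algebra grading
of $Q$ by $\QQ_{\geq0}$ in which no degree exceeds $1$. The component
$Z$ of degree $1$ is a subalgebra with zero product, and a direct
summand of the module $Q$. Since $Z\cong L_1\oplus\cdots\oplus L_N$,
there is an inclusion $\iota:Z\to L^\circ$.

By admissibility, $T(Z)\to T(Q)$ has a linear left inverse $r$. The map
$T(Z)\to T(Q)$ preserves degrees, so we may choose $r$ degree by degree
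and assume that it preserves them too. On $T(Z)$ the degree is the
length. Define $\sigma=T(\iota)\,r\,T(\Delta)$ on $T(L)_N$.

It is enough to check~(\ref{eq:sym}) for homogeneous letters
$b_1,\ldots,b_k$ of total degree $N$. Each $\Delta(b_s)$ is the sum of
an element $z_s\in Z$ with $\iota(z_s)=b_s$ and of terms of degree less
than $1$. Hence $T(\Delta)(w(b_1,\ldots,b_k))$ is the sum of
$w(z_1,\ldots,z_k)$ and of terms of degree less than $k$. Applying
$T(\iota)r$ gives~(\ref{eq:sym}).

$2\Rightarrow3$. Given $B$, let $L=tB[t]$, graded by the powers of $t$,
and let $\sigma$ be a symbol map for $L$. Let $p:L\to B$ be evaluation
at $t=1$. Then $M_{-\infty}=\ker p$ and $M_0=tB$ form a height
decomposition of $L$. The module $H_{-\infty}$ is the ideal of $T(L)$
generated by $\ker p$. By the universal property, it is the kernel of
the surjection $T(p)$.

Write $q=q_{-\infty}$. By Lemma~\ref{lem:lead}, $q\sigma$ restricts to
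a bijection $\tau:H_{-\infty}\to H^\circ_{-\infty}$. The map
\[ \sigma'=T(p^\circ)\,\sigma\,(\id-\tau^{-1}q\sigma):
   T(L)\to T(B^\circ) \]
vanishes on $H_{-\infty}$, so it factors through $T(B)$. Let
$x=w(tb_1,\ldots,tb_k)$. This monomial has height $0$, so
$q\sigma(x)\in H^\circ_{k-1,-\infty}$. By the lemma again,
$\tau^{-1}q\sigma(x)\in T_{<k}(L)$. It follows that
$\sigma'(x)\in w^\circ(b_1,\ldots,b_k)+T_{<k}(B^\circ)$. Thus $\sigma'$
induces a symbol map for $B$.

$3\Rightarrow4$. Choose a linear map $g:B'\to B$ such that $gf$ is the
identity on $M_i$ for $i\leq m$, and a symbol map $\sigma$ for $B'$.
All heights are now nonnegative, so every letter of a monomial of
height at most $m$ is fixed by $gf$. Therefore
\[ \tau=q_m\,T(g^\circ)\,\sigma\,T(f):H_m\to H_m^\circ \]
satisfies the hypothesis of Lemma~\ref{lem:lead}, and is bijective. So
$\tau^{-1}q_mT(g^\circ)\sigma$ is a left inverse of $T(f)$ on $H_m$.

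$4\Rightarrow1$. Take $B=M_0$ and $m=0$.
\proofend

\section{Standard Baxter algebras}
\label{sec:std}

We begin with commutative algebras, where the effect of the new steps
$\ep_i$ can be seen by a direct computation. The general construction
follows.

\subsection{The commutative case}

In this subsection $\calu$ is the category of commutative associative
algebras with identity. By~\cite{GK1}, $\calf(A)$ is then the shuffle
Baxter algebra $\sha_C(A)=\bigoplus_{k\geq0}A^{\otimes(k+1)}$, in which
$a_0\otimes\cdots\otimes a_k=a_0P(a_1\otimes\cdots\otimes a_k)$.

Let $\overline A=\varinjlim A^{\otimes n}$, with the transition maps
$x\mapsto x\otimes1$. These are injective, since multiplying the last
two factors gives a left inverse. Let $t^{(a)}_n\in\overline A$ be the
tensor with $a$ in position $n$ and $1$ elsewhere. Guo and Keigher give
the sequences in $\overline A$ the operator
$P(x)_n=\lambda\sum_{i<n}x_i$, and consider the Baxter homomorphism
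$\Theta_\lambda$ on $\sha_C(A)$ that sends $a$ to $(t_n^{(a)})_n$.

\begin{theorem}
\label{thm:GK}
{\bf (Guo--Keigher)}~\cite{GK2}
The map $\Theta_\lambda$ is injective provided that multiplication by
$\lambda$ is injective on $\overline A$.
\end{theorem}

Now let $E=C[\ep_1,\ep_2,\ldots]/(\ep_i^2-\lambda\ep_i\mid i\geq1)$.
The squarefree monomials are a basis of $E$. For $\lambda=0$ this is the
familiar device of using variables of square zero in place of divided
powers. Let $\frakE(A)$ be the algebra of sequences $(x_n)_{n\geq1}$ in
$\overline A\otimes E$, with the operator
\[ P(x_1,x_2,x_3,\ldots)=(0,\ \ep_1x_1,\ \ep_1x_1+\ep_2x_2,\ \ldots). \]
In $P(x)_nP(y)_n=\sum_{i,j<n}\ep_i\ep_jx_iy_j$, the terms with $i>j$,
$i<j$ and $i=j$ add up to the $n$-th entries of $P(xP(y))$, $P(P(x)y)$
and $\lambda P(xy)$ respectively. So $P$ is a Baxter operator of weight
$\lambda$. Let $\Theta:\sha_C(A)\to\frakE(A)$ be the Baxter
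homomorphism with $\Theta(a)=(t_n^{(a)})_n$. Setting every $\ep_i$
equal to $\lambda$ turns $\Theta$ into $\Theta_\lambda$.

\begin{theorem}
\label{thm:com}
Let $C$, $A$ and $\lambda$ be arbitrary.
\begin{enumerate}
\item The map $\Theta$ is injective. Thus the sequences
$(t^{(a)}_n)_n$, $a\in A$, generate a free commutative Baxter algebra
on $A$ inside $\frakE(A)$.
\item We have
$\ker\Theta_\lambda=\bigoplus_{k\geq1}
\{x\in A^{\otimes(k+1)}\mid\lambda^kx=0\}$.
In particular, the hypothesis of Theorem~\ref{thm:GK} is necessary.
\end{enumerate}
\end{theorem}

\proof
Induction on $k$ gives
\begin{equation}
\label{eq:theta}
\Theta(a_0\otimes\cdots\otimes a_k)_n=
\sum_{n>i_1>\cdots>i_k\geq1}\ep_{i_1}\cdots\ep_{i_k}\,
t_n^{(a_0)}t_{i_1}^{(a_1)}\cdots t_{i_k}^{(a_k)}.
\end{equation}
Let $x=\sum_kx^{(k)}$ with $x^{(k)}\in A^{\otimes(k+1)}$, and let
$\rev$ reverse the order of tensor factors. By~(\ref{eq:theta}), the
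coefficient of $\ep_1\cdots\ep_k$ in $\Theta(x)_{k+1}$ is
$\rev(x^{(k)})$. This proves the first statement.

By the same formula, $\Theta_\lambda(x^{(k)})$ is a linear function of
$\lambda^kx^{(k)}$, so it vanishes when $\lambda^kx^{(k)}$ does. If $k$
is the least index with $\lambda^kx^{(k)}\neq0$, then
$\Theta_\lambda(x)_{k+1}=\rev(\lambda^kx^{(k)})\neq0$. This gives the
kernel. Finally, every element of $\overline A$ lies in some
$A^{\otimes(k+1)}$ with $k\geq1$, which proves the last assertion.
\proofend

\subsection{The standard Baxter algebra in a variety}

We return to an arbitrary $\calu$. For $A\in\calu$, define
\[ A_0=0,\qquad A_{n+1}=A*A_n[\ep]. \]
Thus $A_1=A$. For $n\geq1$, let $t_n^{(a)}$ be the image of $a\in A$ in
the first free factor of $A_n$. The canonical map
$A_n[\ep]\to A_{n+1}$ has a retraction that sends $t_{n+1}^{(a)}$ to
$t_n^{(a)}$. So, writing $\ep_n$ for the element $\ep$ adjoined to
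$A_n$, we have a chain of algebras in $\calv$:
\[ A_1\subseteq A_1[\ep_1]\subseteq A_2\subseteq A_2[\ep_2]
   \subseteq A_3\subseteq\cdots. \]
Note that $\ep_n$ behaves as a scalar on $A_n[\ep_n]$ only, and that
the inclusion of $A_n[\ep_n]$ in $A_{n+1}$ need not preserve identity
elements.

Let $\frakA(A)=\prod_{n\geq1}A_n$, an algebra in $\calu$ under the
componentwise operations. Define $P(x)_n=\sum_{i<n}\ep_ix_i$, that is,
\begin{equation}
\label{eq:rec}
P(x)_1=0,\qquad P(x)_{n+1}=P(x)_n+\ep_nx_n.
\end{equation}
Let $F^n\frakA(A)$ be the set of sequences whose first $n$ entries are
zero.

\begin{lemma}
\label{lem:bax}
The operator $P$ is a Baxter operator of weight $\lambda$, and
$\Fil^n\frakA(A)\subseteq F^n\frakA(A)$ for all $n$.
\end{lemma}

\proof
The sequences $P(x)P(y)$ and $P(x\star y)$ both have first entry zero.
Computing in $A_n[\ep_n]$, we find
\[ P(x)_{n+1}P(y)_{n+1}=P(x)_nP(y)_n+\ep_n(x\star y)_n. \]
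By~(\ref{eq:rec}) and induction, the two sequences are equal. The
second assertion holds because the $F^n\frakA(A)$ are ideals with
$P(F^n\frakA(A))\subseteq F^{n+1}\frakA(A)$.
\proofend

\begin{defn}
Let $\Phi:\calf(A)\to\frakA(A)$ be the Baxter homomorphism with
$\Phi(a)=(t^{(a)}_n)_n$ for $a\in A$. Its image $\frakS(A)$ is the
{\bf standard Baxter algebra} on $A$ in $\calu$. We write
$\Phi_n(x)\in A_n$ for the $n$-th entry of $\Phi(x)$, and put
$\Phi_0=0$.
\end{defn}

The following is our main result.

\begin{theorem}
\label{thm:main}
Let $A\in\calu$ be admissible, and let $\lambda$ be any element of $C$.
Then $\Phi:\calf(A)\to\frakS(A)$ is an isomorphism of Baxter algebras.
More precisely, for every $n\in\NN$,
\begin{enumerate}
\item the restriction of $\Phi_n$ to $W_n$ is split, and
\item $\Phi_n$ induces a split homomorphism
$\calf(A)/\Fil^n\calf(A)\to A_n$, so that
$\Fil^n\calf(A)=\Phi^{-1}(F^n\frakA(A))=\ker\Phi_n$.
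\end{enumerate}
\end{theorem}

Together with Proposition~\ref{prop:ex}, this gives the following.

\begin{coro}
In every weight, $\frakS(A)$ is the free Baxter algebra on $A$ in each
of the categories listed in Proposition~\ref{prop:ex}. In particular
this holds for every associative algebra $A$ over any commutative ring,
with or without an identity, and for every Lie algebra $A$ over any
field. \proofend
\end{coro}

\remarks

\noindent
1. Taking for $A$ the free algebra on a set $X$ gives the free Baxter
algebra on $X$. By part~1 of the theorem, an equation in which $P$
occurs fewer than $n$ times in each term holds in $\calf(A)$ as soon as
it holds in the $n$-th entry of $\frakS(A)$. This bound is sharp: for
$a\neq0$, the first nonzero entry of $\Phi(P^n(a))$ is in position
$n+1$.

\noindent
2. For associative algebras with identity, Rota's construction cannot
be used unchanged even in weight one over $\QQ$. For sequences in a
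fixed algebra with identity, $P(1)=(0,1,2,\ldots)$ is central. But
$P(1)$ is not central in $\calf(C[a])$. Indeed, in terms
of~(\ref{eq:DK}),
\[ \Phi_2(aP(1)-P(1)a)=(a\otimes1-1\otimes a)\otimes\ep_1\neq0. \]

\vspace{.2cm}

\noindent
{\bf Proof of Theorem~\ref{thm:main}:}
Write $\calf=\calf(A)$. Since $\calf$ is the union of the $W_n$,
injectivity of $\Phi$ will follow from part~1.

The map $A\to\calf$ and the homomorphism $P:\calf_\star\to\calf$ define
a homomorphism $\mu:T(\calf_\star)\to\calf$. It is onto, since $A$ and
$P(\calf)$ generate the algebra $\calf$. By Lemma~\ref{lem:graph},
\[ f_n:\calf_\star\to A_n[\ep],\qquad
   f_n(x)=\Phi_n(P(x))+\ep\,\Phi_n(x), \]
is a homomorphism. We have
\begin{equation}
\label{eq:key}
\Phi_{n+1}\,\mu=T(f_n),
\end{equation}
because the two sides agree on $A$ and, by~(\ref{eq:rec}), on
$\calf_\star$. Taking the coefficient of $\ep$ shows that $f_n$ is
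split on any submodule on which $\Phi_n$ is split.

We prove both parts by induction on $n$. They are trivial for $n=0$.

1. Assume that $\Phi_i$ is split on $W_i$ for all $i\leq n$. Since
$\Phi_i$ is defined on all of $\calf$, each of these $W_i$ is a direct
summand of $\calf$, and hence of $W_{i+1}$. So we can choose a module
decomposition
\[ \calf=M_1\oplus\cdots\oplus M_{n+1}\quad\mbox{with}\quad
   W_i=M_1\oplus\cdots\oplus M_i\quad(i\leq n). \]
This is a height decomposition of $\calf_\star$. Indeed, the condition
on $M_i\star M_j$ follows from~(\ref{eq:W}) when $i+j\leq n$, and is
automatic when $i+j>n$.

An expression with at most $n$ occurrences of $P$ is a bracketed
product of elements of $A$ and of factors $P(x_1),\ldots,P(x_k)$, where
$x_s\in W_{i_s}$ and $i_1+\cdots+i_k\leq n$. Conversely, all such
products lie in $W_{n+1}$. Thus $\mu(H_n)=W_{n+1}$.

The map $f_n$ is split on $W_n$. By Proposition~\ref{prop:adm}, the
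restriction of $T(f_n)$ to $H_n$ has a left inverse
$r:A_{n+1}\to H_n$. For $u\in H_n$, equation~(\ref{eq:key}) gives
$\mu r\Phi_{n+1}(\mu u)=\mu u$. So $\mu r$ is a left inverse of
$\Phi_{n+1}$ on $W_{n+1}$.

2. Put $\calf_n=\calf/\Fil^n\calf$. By Lemma~\ref{lem:bax},
\begin{equation}
\label{eq:incl}
\Fil^n\calf\subseteq\Phi^{-1}(F^n\frakA(A))\subseteq\ker\Phi_n.
\end{equation}
So $\Phi_n$ and $f_n$ induce homomorphisms $\bar\Phi_n:\calf_n\to A_n$
and $\bar f_n:(\calf_n)_\star\to A_n[\ep]$. Since
$P(\Fil^n\calf)\subseteq\Fil^{n+1}\calf$, the map $\mu$ induces a
surjection
\[ \mu_n:T((\calf_n)_\star)\to\calf_{n+1}, \]
and~(\ref{eq:key}) becomes $\bar\Phi_{n+1}\mu_n=T(\bar f_n)$. Assume
that $\bar\Phi_n$ is split. Then so is $\bar f_n$, and by admissibility
$T(\bar f_n)$ has a left inverse $r$. As in part~1, $\mu_nr$ is a left
inverse of $\bar\Phi_{n+1}$. Hence every $\bar\Phi_n$ is split, and the
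inclusions in~(\ref{eq:incl}) are equalities.
\proofend

\subsection{Necessity of the hypothesis}

Theorem~\ref{thm:main} fails in every weight if admissibility is
dropped. Let $C\neq0$, and let $\calu=\calv$ be the variety in which
all products of three elements vanish. Let $A$ have the basis
$e_1,\ldots,e_6$, and define a product and an operator $Q$ by
\[ e_1e_2=e_3,\qquad e_4e_5=e_6,\qquad
   Q(e_2)=-\lambda e_2,\qquad Q(e_3)=e_4, \]
all other values on basis elements being zero. Then $A\in\calv$. For
all $x,y\in A$ we have $Q(x)Q(y)=0$ and
$xQ(y)+Q(x)y+\lambda xy\in Ce_6$, so $Q$ is a Baxter operator of weight
$\lambda$. Since $Q(e_1e_2)e_5=e_6$, the element $P(e_1e_2)e_5$ of
$\calf(A)$ is not zero. On the other hand, for $x,y\in\frakA(A)$ each
entry of $P(xy)$ is a sum of products $(\ep_ix_i)y_i$. Hence
$\Phi(P(e_1e_2)e_5)=0$.

In characteristic zero we can say exactly which varieties satisfy the
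theorem in its filtered form. We do not classify those for which $\Phi$
is merely injective.

\begin{theorem}
\label{thm:conv}
Let $C$ be a field of characteristic zero and let $\calu=\calv$. The
following are equivalent.
\begin{enumerate}
\item The map $A*B\to A*B'$ is injective for all $A$ and all
$B\subseteq B'$ in $\calv$.
\item For all $A\in\calv$ and $\lambda\in C$, the map $\Phi$ is
injective and $\Phi^{-1}(F^n\frakA(A))=\Fil^n\calf(A)$ for every $n$.
\item For all $A\in\calv$ and for $\lambda=0$, we have
$\Phi^{-1}(F^2\frakA(A))=\Fil^2\calf(A)$.
\end{enumerate}
\end{theorem}

\proof
In view of Theorem~\ref{thm:main}, only $3\Rightarrow1$ needs proof. So
let $\lambda=0$. For $A,B\in\calv$, the homomorphism $b\mapsto\ep b$
induces
\[ \nu_{A,B}:A*B^\circ\to A*B[\ep]. \]
We first show that these maps are injective.

Let $R=A*A^\circ$. Let $p:R\to A$ be the homomorphism that fixes $A$
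and kills $A^\circ$, and let $\iota:A\to R$ be the linear map given by
the second factor. For $Q=\iota p$, both sides of the Baxter identity
of weight zero vanish, so $(R,Q)$ is a Baxter algebra. The ideal
$\ker p$ contains $Q(R)$ and is killed by $Q$. Hence $\Fil^2R=0$.

Let $g:\calf(A)\to R$ be the Baxter homomorphism that extends the
inclusion of the first factor. It is onto, because $Q(a)=\iota(a)$ for
$a\in A$. We have $pg=\Phi_1$, since both maps fix $A$ and kill the
image of $P$. We also have $\nu_{A,A}\,g=\Phi_2$, since both maps send
$a$ to $t_2^{(a)}$ and $P(x)$ to $\ep\,\Phi_1(x)$. Suppose that
$\nu_{A,A}(g(x))=0$. As $p$ factors through $\nu_{A,A}$, both
$\Phi_1(x)$ and $\Phi_2(x)$ vanish. By condition~3,
$x\in\Fil^2\calf(A)$, and so $g(x)=0$. Thus $\nu_{A,A}$ is injective.

For general $A$ and $B$, put $A'=A\times B$. Since $A$ and $B$ are
retracts of $A'$, the map $A*B^\circ\to A'*A'^\circ$ is injective. Its
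composite with $\nu_{A',A'}$ is then injective and factors through
$\nu_{A,B}$. So $\nu_{A,B}$ is injective.

Now fix $A$ and a graded algebra $L=\bigoplus_{d\geq1}L_d$. The map
$\nu_{A,L}$ takes the grading by length to the grading by degree in
$\ep$, so it has a left inverse $r$ that respects these gradings. Let
$\delta$ be the derivation of $L$ that is multiplication by $d$ on
$L_d$. It is invertible, as the characteristic is zero, and
$\Delta(b)=b+\ep\,\delta(b)$ is a homomorphism $L\to L[\ep]$. We have
\[ T(\Delta)(w(b_1,\ldots,b_k))
   =\nu_{A,L}(w^\circ(\delta b_1,\ldots,\delta b_k))
   +\mbox{terms of degree less than $k$ in $\ep$}. \]
Hence $T((\delta^{-1})^\circ)\,r\,T(\Delta)$ is a symbol map for $L$.
By Proposition~\ref{prop:adm}, $A$ is admissible.
\proofend

\subsection{Completions and invertible weights}

We give algebras of sequences the product of the discrete topologies.
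The next result is the counterpart of~\cite[Theorem 4.9(2)]{GK2}, with
no condition on the weight.

\begin{theorem}
\label{thm:comp}
If $A$ is admissible, then $\Phi$ extends to an isomorphism of Baxter
algebras from $\widehat{\calf(A)}$ onto the closure of $\frakS(A)$ in
$\frakA(A)$. Moreover, $\bigcap_n\Fil^n\calf(A)=0$.
\end{theorem}

\proof
The closure of $\frakS(A)$ is the inverse limit of its images in the
Baxter algebras $\frakA(A)/F^n\frakA(A)$. By Theorem~\ref{thm:main},
$\Phi$ identifies these images with the quotients
$\calf(A)/\Fil^n\calf(A)$, and $\bigcap_n\Fil^n\calf(A)=\ker\Phi=0$.
\proofend

When $\lambda$ is invertible, the steps $\ep_i$ can be dispensed with.
Put $D_0=0$ and $D_{n+1}=A*D_n$. For $\calu=\calv$, the algebra $D_n$
is the free product of $n$ copies of $A$. Give
$\frakB(A)=\prod_{n\geq1}D_n$ the usual operator
\[ P(x)_n=\lambda(x_1+\cdots+x_{n-1}). \]
Lemma~\ref{lem:bax} holds for $\frakB(A)$, by the same proof with
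$\lambda$ in place of $\ep_n$. Let $\Psi:\calf(A)\to\frakB(A)$ be the
Baxter homomorphism whose $n$-th entry $\Psi_n$ sends $a\in A$ to its
copy in the first free factor of $D_n$.

\begin{theorem}
\label{thm:unit}
Let $\lambda$ be invertible in $C$, and let $A\in\calu$ be arbitrary.
\begin{enumerate}
\item Each $\Psi_n$ induces an isomorphism of algebras
$\calf(A)/\Fil^n\calf(A)\cong D_n$.
\item The map $\Psi$ induces an isomorphism of Baxter algebras from
$\widehat{\calf(A)}$ onto the closure of the image of $\Psi$, and
$\ker\Psi=\bigcap_n\Fil^n\calf(A)$.
\item If $A$ is admissible, then $\Psi$ is injective.
\end{enumerate}
\end{theorem}

\proof
We use the algebras $\calf_n$ and the surjections $\mu_n$ from the
proof of Theorem~\ref{thm:main}. Their construction did not involve
admissibility. Let $\bar\Psi_n:\calf_n\to D_n$ be induced by $\Psi_n$,
with $\bar\Psi_0=0$. Setting $\ep=\lambda$ in Lemma~\ref{lem:graph}
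shows that $P+\lambda\,\id$ is a homomorphism
$(\calf_n)_\star\to\calf_n$. It is bijective, because $P^n=0$ on
$\calf_n$ and $\lambda$ is invertible. As in~(\ref{eq:key}),
\[ \bar\Psi_{n+1}\,\mu_n=T\bigl(\bar\Psi_n\circ(P+\lambda\,\id)\bigr). \]
If $\bar\Psi_n$ is an isomorphism, then so is the right side. Since
$\mu_n$ is onto, $\bar\Psi_{n+1}$ is then an isomorphism. This proves
part~1 by induction.

By part~1, the first $n$ entries of $\Psi(x)$ vanish exactly when
$x\in\Fil^n\calf(A)$. Part~2 now follows as in Theorem~\ref{thm:comp},
and part~3 follows from the last assertion of that theorem.
\proofend

For associative algebras, with $A=xC[x]$, $\lambda=1$ and $C$ a field
of characteristic zero, part~3 is the theorem of~\cite{EGP}. For Lie
algebras it gives Rota's theorem in its original form. Namely, let $X$
be a set, and consider sequences in the free Lie algebra on symbols
$x_n$ ($x\in X$, $n\geq1$) over any field. Under the componentwise
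bracket and partial summation, the sequences $(x_1,x_2,\ldots)$
generate the free Baxter Lie algebra of weight one on $X$.

\end{document}
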